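\documentclass[10pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}

\begin{document}
\title{A short proof of sharp estimates for the Neumann functions arising in photo-acoustic imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Kang, and Kim estimated the difference between the Neumann function of $\nabla\cdot\gamma\nabla-ik$ and that of the operator with $\gamma$ frozen at the pole, together with its first two derivatives. We give a short proof of their theorem. The global estimate uses only energy inequalities and local boundedness of solutions, and the derivative estimates follow from it by rescaling. The proof applies to Lipschitz domains, and it replaces the terms that grow with $k$ by exponential decay.
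\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35J08, 35J25, 35B45}

\noindent{\footnotesize{\bf Key words.} Neumann function, frozen coefficients, local boundedness, duality, photo-acoustic imaging}

\section{Introduction and motivation}

This paper is concerned with the singularity of the solution to
\[
\left\{
\begin{aligned}
-(\nabla\cdot\gamma\nabla-ik)N(\cdot,y)&=\delta_y\quad\text{in }\;\Omega,\\
\gamma\nabla N(\cdot,y)\cdot n&=0\quad\text{on }\;\partial\Omega.
\end{aligned}
\right.
\]
Here $\Omega\subset\RR^d$ is bounded, $d\ge3$, the scalar coefficient $\gamma$ is positive and H\"older continuous, and $k>0$ may be large. In dimension three this problem models the diffusion of modulated light in tissue. To recover a small absorber from photo-acoustic data, one needs to know how well $N$ is approximated by the Neumann function $N_0$ of the constant coefficient $\gamma(y)$.

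Ammari, Kang, and Kim \cite[Theorem 2.1]{AKK} showed that in a $\Ccal^1$ domain the approximation gains a factor $\abs{x-y}^\lambda$, where $\lambda$ is the H\"older exponent of $\gamma$. Their proof uses $W^{1,p}$ estimates for the Neumann problem, interpolation in weak Lebesgue spaces, bootstraps in the exponent, and Campanato iterations. Ammari, Dong, Kang, and Kim \cite{ADKK} later obtained the bound $\abs{N(x,y)}\le C\abs{x-y}^{2-d}$ by a short reduction to parabolic regularity theory, but they did not treat $N-N_0$.

Our proof needs none of these tools. We write $N(x,y)-N_0(x,y)$ as an integral of $\gamma-\gamma(y)$ against the gradients of two Neumann functions, with poles at $x$ and $y$. The weight vanishes at $y$, and one integration by parts makes it vanish at $x$ as well. The Cauchy--Schwarz inequality on dyadic shells then gives a convergent geometric series. For this it suffices to know that solutions are locally bounded; not even their continuity up to the boundary is used. Apart from basic facts on Sobolev spaces and the Lax--Milgram lemma, the only result we quote is the interior Schauder estimate for real equations.

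Section 2 contains the theorem and its proof, including the construction of $N$. Section 3 records what the theorem gives for the imaging problem.

\section{Estimates for Neumann functions}

Let $\Omega\subset\RR^d$, $d\ge3$, be a bounded Lipschitz domain, and let
\[
Lu=\nabla\cdot(\gamma\nabla u)-iku,\qquad \nu\le\gamma\le\nu^{-1},\qquad k\ge k_0,
\]
where $\nu\in(0,1]$ and $k_0>0$ are fixed and $k$ is a constant.

We write $\Omega_r(x)=\Omega\cap B_r(x)$, $d_y=\dist(y,\partial\Omega)$, and $2^*=2d/(d-2)$, and we put
\[
\norm{u}_{Y(E)}=\norm{\nabla u}_{L^2(E)}+\norm{u}_{L^{2^*}(E)},\qquad E\subset\Omega.
\]
The symbols $\abs{\cdot}_{0;E}$, $\abs{\cdot}_{j,\lambda;E}$, and $[\,\cdot\,]_{0,\lambda;E}$ denote the $L^\infty$ norm, the $\Ccal^{j,\lambda}$ norm, and the H\"older seminorm on $E$. Positive constants $C$ and $c$ may change from line to line and never depend on $k$. The constant $c$ depends only on $\nu$. In subsections \ref{sec:lb} and \ref{sec:con}, $C$ depends only on $d,\nu,k_0$, and $\Omega$.

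We shall prove the following.

\begin{thm}\label{main}
Let $\gamma\in\Ccal^{0,\lambda}(\overline\Omega)$ with $0<\lambda<1$. Fix $y\in\Omega$, put $\gamma_0=\gamma(y)$, and let $N$ and $N_0$ be the Neumann functions in $\Omega$ of $L$ and of $L_0=\gamma_0\Delta-ik$. For $x\in\Omega$ write $r=\abs{x-y}$. Then
\begin{align}
\abs{N(x,y)-N_0(x,y)}&\le Cr^{2-d+\lambda}e^{-c\sqrt k\,r}&&\text{if }\;r>0,\label{est0}\\
\abs{\nabla_x(N(x,y)-N_0(x,y))}&\le Cr^{1-d+\lambda}e^{-c\sqrt k\,r}&&\text{if }\;0<r<d_y/2,\label{est1}
\end{align}
where $C$ depends only on $d,\nu,k_0,\lambda,\Omega$, and $[\gamma]_{0,\lambda;\Omega}$. If $\gamma\in\Ccal^{1,\lambda}(\overline\Omega)$, then also
\begin{equation}\label{est2}
\abs{\nabla_x^2(N(x,y)-N_0(x,y))}\le Cr^{-d+\lambda}e^{-c\sqrt k\,r}\qquad\text{if }\;0<r<d_y/2,
\end{equation}
where $C$ depends only on $d,\nu,k_0,\lambda,\Omega$, and $\abs{\gamma}_{1,\lambda;\Omega}$.
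\end{thm}

This contains all four estimates of \cite[Theorem 2.1]{AKK}. There the domain is of class $\Ccal^1$, the exponential is absent, and the right sides of \eqref{est1} and \eqref{est2} carry a factor $1+kr^2$, which is removed from \eqref{est1} when $\gamma\in\Ccal^{1,\lambda}$.

After setting up the weak problem, we prove a local bound for solutions that is uniform in $k$. By duality it yields the Neumann function and an estimate of its energy away from the pole. These two facts give \eqref{est0}, from which \eqref{est1} and \eqref{est2} follow.

Most of the ingredients are known. The local bound is De Giorgi's iteration \cite{DG} applied to $\abs u$, in the spirit of Kato's inequality \cite{Ka}; a different proof is in \cite{ADKK}. Decay in $k$ comes from the familiar repeated use of Caccioppoli's inequality; see \cite{Wa} for related decay estimates for resolvent kernels. Averaged kernels are used as in \cite{GW,HK,CK,AKK}. Duality estimates for them appear in \cite{HK}, and the $L^2$ form used here follows the construction of fundamental solutions in \cite{Ro,Ba}. The identity \eqref{diff} is the classical one for comparing two Green's functions; see \cite{HK} and \cite[Section 4.2]{Sa}. What we add is the correction \eqref{corr}, which allows the comparison to be made up to the boundary with these ingredients alone.

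\subsection{Neumann boundary value problem}

On $H=W^{1,2}(\Omega;\CC)$ consider the symmetric \emph{bilinear} form
\[
\Bcal(u,v)=\int_\Omega(\gamma\nabla u\cdot\nabla v+ikuv),
\]
and let $\Bcal_0$ be the corresponding form for $L_0$. We have
\[
\Re\big[(1-i)\Bcal(u,\bar u)\big]=\int_\Omega(\gamma\abs{\nabla u}^2+k\abs u^2)\ge\min(\nu,k_0)\norm u_H^2.
\]
By the Lax--Milgram lemma and the Sobolev inequality, each bounded linear functional $\ell$ on $H$ therefore determines a unique $G\ell\in H$ with
\begin{equation}\label{LM}
\Bcal(G\ell,\phi)=\ell(\phi)\quad\forall\phi\in H,\qquad\text{and}\qquad\norm{G\ell}_{Y(\Omega)}\le C(d,\nu,k_0,\Omega)\norm\ell_{H^*}.
\end{equation}
We identify a function $f$ with the functional $\phi\mapsto\int_\Omega f\phi$. The symmetry of $\Bcal$ gives
\begin{equation}\label{sym}
\ell_1(G\ell_2)=\ell_2(G\ell_1).
\end{equation}
We call $u\in H$ a \emph{null solution} in $\Omega_r(x)$ if $\Bcal(u,\phi)=0$ for every $\phi\in H$ that vanishes outside $B_r(x)$. This includes the Neumann condition on $\partial\Omega\cap B_r(x)$.

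We recall the interior Schauder estimates. Let $B_s\subset B_t$ be concentric balls with $s<t$, let $a\ge\nu$ be real valued, and let $w\in W^{1,2}(B_t)$ be a weak solution of $\nabla\cdot(a\nabla w)=f+\nabla\cdot F$. Then
\begin{align}
\abs w_{1,\lambda;B_s}&\le C\big(\abs w_{0;B_t}+\abs f_{0;B_t}+\abs F_{0,\lambda;B_t}\big)&&\text{if }a\in\Ccal^{0,\lambda}(\overline B_t),\label{S1}\\
\abs w_{2,\lambda;B_s}&\le C\big(\abs w_{0;B_t}+\abs f_{0,\lambda;B_t}+\abs F_{1,\lambda;B_t}\big)&&\text{if }a\in\Ccal^{1,\lambda}(\overline B_t),\label{S2}
\end{align}
whenever the right side is finite. Here $C$ depends on $d,\nu,\lambda,s,t$, and a bound for the indicated norm of $a$. The first estimate is \cite[Theorem 8.32 and Corollary 8.36]{GT}. The second follows by applying the first to the derivatives of $w$, which lie in $W^{1,2}_{loc}$ by \cite[Theorem 8.8]{GT}. Since $a$ is real, both hold for complex $w,f,F$. We shall always treat the term $ikw$ as part of $f$.

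\subsection{Definition of the Neumann function}

The Neumann function of $L$ is required to have the following properties for every $y\in\Omega$.
\begin{enumerate}
\item[i)] $N(\cdot,y)$ belongs to $W^{1,1}_{loc}(\Omega)$, and to $W^{1,2}(\Omega\setminus\overline{B_r(y)})$ for each $r>0$.
\item[ii)] $\Bcal(N(\cdot,y),\phi)=\phi(y)$ for all $\phi\in\Ccal^\infty(\overline\Omega;\CC)$.
\item[iii)] For $f\in\Ccal_c^\infty(\Omega;\CC)$, the continuous representative of $Gf$ satisfies $Gf(y)=\int_\Omega N(x,y)f(x)\,dx$.
\end{enumerate}
This is the definition in \cite[Section 2.2]{AKK}, after complex conjugation. The continuity of $Gf$ is checked in Theorem \ref{exist}. Property iii) determines $N(\cdot,y)$ almost everywhere, and pointwise statements refer to the representative that is continuous in $\Omega\setminus\{y\}$.

\subsection{Local boundedness estimates}\label{sec:lb}

\begin{lem}\label{local}
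Let $x\in\Omega$ and $0<\rho\le\diam\Omega$, and write $\Omega_s=\Omega_s(x)$. If $u$ is a null solution in $\Omega_{4\rho}$, then
\begin{align}
\norm u_{Y(\Omega_\rho)}&\le C\rho^{d/2-1}\norm u_{L^\infty(\Omega_{4\rho})},\label{locY}\\
\norm u_{L^\infty(\Omega_\rho)}&\le C\rho^{1-d/2}e^{-c\sqrt k\,\rho}\norm u_{L^{2^*}(\Omega_{4\rho})}.\label{locsup}
\end{align}
\end{lem}

\begin{proof}
Let $\eta\ge0$ be a Lipschitz function vanishing outside $B_{4\rho}(x)$. Testing with $\eta^2\bar u$ gives
\[
\int_\Omega\eta^2(\gamma\abs{\nabla u}^2+ik\abs u^2)=-2\int_\Omega\gamma\eta\bar u\,\nabla u\cdot\nabla\eta.
\]
Adding the real and imaginary parts and using Cauchy's inequality, we obtain, with $K=K(\nu)$,
\begin{equation}\label{cacc}
\norm{\nabla u}_{L^2(\Omega_s)}+\sqrt k\,\norm u_{L^2(\Omega_s)}\le\frac K{t-s}\norm u_{L^2(\Omega_t)},\qquad0<s<t\le4\rho.
\end{equation}
This implies \eqref{locY}. It also shows that the $L^2$ norm of $u$ drops by a factor $e$ whenever the radius drops by $eK/\sqrt k$. Doing this as many times as possible between $4\rho$ and $2\rho$, and then using H\"older's inequality, we get
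\[
\norm u_{L^2(\Omega_{2\rho})}\le C\rho\,e^{-c\sqrt k\,\rho}\norm u_{L^{2^*}(\Omega_{4\rho})}.
\]
Thus \eqref{locsup} will follow from
\begin{equation}\label{DG}
\norm u_{L^\infty(\Omega_\rho)}\le C\rho^{-d/2}\norm u_{L^2(\Omega_{2\rho})}.
\end{equation}

For $h>0$ put $w=(\abs u-h)_+$ and $\theta=w/\max(\abs u,h)$. On $\{\abs u>h\}$ we have $\Re(\bar u\nabla u)=\abs u\nabla w$, $\nabla\theta=h\abs u^{-2}\nabla w$, and $\abs{\nabla u}\ge\abs{\nabla w}$. Hence $\theta\bar u\in H$, and almost everywhere
\begin{align*}
\Re\big[\nabla u\cdot\nabla(\eta^2\theta\bar u)\big]
&=\eta^2\big(\theta\abs{\nabla u}^2+(1-\theta)\abs{\nabla w}^2\big)+2\eta w\nabla w\cdot\nabla\eta\\
&\ge\eta^2\abs{\nabla w}^2+2\eta w\nabla w\cdot\nabla\eta.
\end{align*}
The term containing $k$ in $\Bcal(u,\eta^2\theta\bar u)=0$ is purely imaginary. Taking real parts therefore gives $\norm{\eta\nabla w}_{L^2}\le C\norm{w\nabla\eta}_{L^2}$, and by the Sobolev inequality
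\begin{equation}\label{level}
\norm{\eta w}_{L^{2^*}(\Omega)}\le C\norm{(\eta+\abs{\nabla\eta})w}_{L^2(\Omega)}.
\end{equation}

Now fix $M>0$ and set
\[
\rho_j=(1+2^{-j})\rho,\qquad h_j=(1-2^{-j})M,\qquad A_j=M^{-2}\rho^{-d}\int_{\Omega_{\rho_j}}(\abs u-h_j)_+^2.
\]
Use \eqref{level} with $h=h_{j+1}$ and with $\eta$ equal to $1$ on $B_{\rho_{j+1}}(x)$, vanishing outside $B_{\rho_j}(x)$, and satisfying $\eta+\abs{\nabla\eta}\le C2^j/\rho$. The set $\Omega_{\rho_j}\cap\{\abs u>h_{j+1}\}$ has measure at most $4^{j+1}\rho^dA_j$, so H\"older's inequality yields
\[
A_{j+1}\le C_1\,16^jA_j^{1+2/d}.
\]
If $C_1A_0^{2/d}\le4^{-d}$, then $A_j\le4^{-dj}A_0$ by induction, and so $\abs u\le M$ a.e.\ in $\Omega_\rho$. This condition holds for every $M>C\rho^{-d/2}\norm u_{L^2(\Omega_{2\rho})}$, which proves \eqref{DG}.
\end{proof}

\subsection{Construction of Neumann functions}\label{sec:con}

For $y\in\Omega$ and $0<\epsilon<\min(d_y,k^{-1/2})$, let $m_y^\epsilon(\phi)$ be the mean of $\phi$ over $B_\epsilon(y)$, and put $N_y^\epsilon=Gm_y^\epsilon\in H$.

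\begin{lem}\label{kernel}
We have
\begin{align}
\norm{N_y^\epsilon}_{Y(\Omega\setminus B_\rho(y))}&\le C\rho^{1-d/2}e^{-c\sqrt k\,\rho}&&\text{for all }\rho>0,\label{energy}\\
\abs{N_y^\epsilon(z)}&\le C\abs{z-y}^{2-d}e^{-c\sqrt k\,\abs{z-y}}&&\text{for a.e. }z\in\Omega\setminus B_{2\epsilon}(y).\label{point}
\end{align}
\end{lem}

\begin{proof}
We may assume $\rho\le\diam\Omega$. Let $E=\Omega\setminus B_\rho(y)$ and
\[
\ell(\phi)=\int_E(F\cdot\nabla\phi+f\phi),\qquad\norm F_{L^2(E)}\le1,\quad\norm f_{L^{2d/(d+2)}(E)}\le1.
\]
Then $v=G\ell$ is a null solution in $\Omega_\rho(y)$, and $\norm v_{L^{2^*}(\Omega)}\le C$ by \eqref{LM}. We claim that
\[
\abs{m_y^\epsilon(v)}\le C\rho^{1-d/2}e^{-c\sqrt k\,\rho}.
\]
If $\rho\ge4\epsilon$, this follows from \eqref{locsup} with radius $\rho/4$. If $\rho<4\epsilon$, then $\sqrt k\,\rho<4$, and H\"older's inequality gives $\abs{m_y^\epsilon(v)}\le C\epsilon^{1-d/2}\le C\rho^{1-d/2}$. By \eqref{sym}, $m_y^\epsilon(v)=\ell(N_y^\epsilon)$. Taking the supremum over $F$ and $f$ proves \eqref{energy}.

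If $z\in\Omega$ and $t=\abs{z-y}\ge2\epsilon$, then $N_y^\epsilon$ is a null solution in $\Omega_{t/2}(z)\subset\Omega\setminus B_{t/2}(y)$. By \eqref{locsup} and \eqref{energy}, it is bounded by $Ct^{2-d}e^{-c\sqrt k\,t}$ a.e.\ in $\Omega_{t/8}(z)$. This proves \eqref{point}.
\end{proof}

\begin{thm}\label{exist}
Let $\gamma\in\Ccal^{0,\lambda}(\overline\Omega)$. The Neumann function exists, and $N_y^\epsilon\to N(\cdot,y)$ weakly in $L^1(\Omega)$ as $\epsilon\to0$. Moreover, $N(\cdot,y)\in\Ccal^1(\Omega\setminus\{y\})$ and
\begin{equation}\label{Nbound}
\abs{N(x,y)}\le C\abs{x-y}^{2-d}e^{-c\sqrt k\,\abs{x-y}},\qquad x\in\Omega\setminus\{y\}.
\end{equation}
\end{thm}

\begin{proof}
Let $p=2d/(2d-1)$. By \eqref{energy} and H\"older's inequality,
\[
\int_{\Omega_{2\rho}(y)\setminus B_\rho(y)}\big(\abs{\nabla N_y^\epsilon}^p+\rho^{-p}\abs{N_y^\epsilon}^p\big)\le C\rho^{d-p(d-1)}.
\]
The exponent is positive. Summing over $\rho=2^{-j}\diam\Omega$, $j\ge1$, we find $\norm{N_y^\epsilon}_{W^{1,p}(\Omega)}\le C$.

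For $f\in\Ccal_c^\infty(\Omega;\CC)$, \eqref{sym} reads $m_y^\epsilon(Gf)=\int_\Omega N_y^\epsilon f$. Hence $Gf$ is bounded, by Lebesgue's differentiation theorem, and it is then continuous by \eqref{S1}. So every weak limit of $N_y^\epsilon$ in $W^{1,p}(\Omega)$ as $\epsilon\to0$ satisfies iii). It follows that the limit is unique and that the whole family converges. The limit inherits i) from \eqref{energy}, ii) from $\Bcal(N_y^\epsilon,\phi)=m_y^\epsilon(\phi)$, and \eqref{Nbound} from \eqref{point}. Away from $y$ it is a locally bounded weak solution, so it is $\Ccal^1$ by \eqref{S1}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on, $C$ has the dependence stated in the theorem. The preceding results apply to $L_0$ with the same constants. We write $N_{0,y}^\epsilon$ for its averaged Neumann function.

\medskip
\noindent\emph{Proof of \eqref{est0}.} Fix $x\ne y$. For $0<\epsilon,\sigma<\min(d_x,d_y,k^{-1/2},r/4)$, put
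\[
u=N_x^\sigma,\qquad v=N_{0,y}^\epsilon.
\]
Then $\Bcal(u,v)=m_x^\sigma(v)$, while $\Bcal_0(u,v)=m_y^\epsilon(u)=m_x^\sigma(N_y^\epsilon)$ by \eqref{sym}. Therefore
\begin{equation}\label{diff}
I:=m_x^\sigma(N_{0,y}^\epsilon-N_y^\epsilon)=\int_\Omega(\gamma-\gamma_0)\nabla u\cdot\nabla v.
\end{equation}
Let $\tau=\gamma(x)-\gamma_0$ and $\eta(z)=(1-2\abs{z-x}/r)_+$. Since $\eta$ vanishes on $B_\epsilon(y)$, we have $\Bcal_0(v,\eta u)=0$. Subtracting $\tau/\gamma_0$ times this identity from \eqref{diff}, we obtain
\begin{equation}\label{corr}
I=\int_\Omega(\gamma-\gamma_0-\tau\eta)\nabla u\cdot\nabla v-\tau\int_\Omega u\big(\nabla\eta\cdot\nabla v+ik\gamma_0^{-1}\eta v\big).
\end{equation}
The new weight $\gamma-\gamma_0-\tau\eta$ vanishes at both $x$ and $y$. Its H\"older seminorm is at most $3[\gamma]_{0,\lambda;\Omega}$, because $\abs\tau\le[\gamma]_{0,\lambda;\Omega}\,r^\lambda$ and $[\eta]_{0,\lambda;\Omega}\le(2/r)^\lambda$. Hence it is bounded by $C\delta^\lambda$, where
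\[
\delta(z)=\min(\abs{z-x},\abs{z-y}).
\]
Write $u^\sharp=\abs{\nabla u}+\abs u/\delta$, and define $v^\sharp$ in the same way. On the support of $\eta$ we have $\delta\le r$, so there $\abs{\tau\nabla\eta}\,\delta\le C\delta^\lambda$ and $\abs\tau k\delta^2\le Ckr^2\delta^\lambda$. Thus \eqref{corr} gives
\begin{equation}\label{Ibound}
\abs I\le C(1+kr^2)\int_\Omega\delta^\lambda u^\sharp v^\sharp.
\end{equation}

Split $\Omega\setminus\{x,y\}$ into the shells $S_\rho=\{z\in\Omega:\rho\le\delta(z)<2\rho\}$, where $\rho=2^jr$ and $j\in\mathbb Z$. We claim that
\begin{equation}\label{shell}
\int_{S_\rho}u^\sharp v^\sharp\le C\max(\rho,r)^{2-d}e^{-c\sqrt k\,r}.
\end{equation}
Since $\abs{S_\rho}\le C\rho^d$, H\"older's inequality gives $\norm{u^\sharp}_{L^2(E)}\le C\norm u_{Y(E)}$ for $E\subset S_\rho$, and likewise for $v$. The shell meets neither $B_\rho(x)$ nor $B_\rho(y)$, so by \eqref{energy},
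\begin{equation}\label{both}
\norm u_{Y(S_\rho)}+\norm v_{Y(S_\rho)}\le C\rho^{1-d/2}e^{-c\sqrt k\,\rho}.
\end{equation}
For $\rho\ge r/8$, the claim now follows from the Cauchy--Schwarz inequality.

For $\rho\le r/16$, note that $S_\rho\subset\Omega_{2\rho}(x)\cup\Omega_{2\rho}(y)$. The function $v$ is a null solution of $L_0$ in $\Omega_{r/2}(x)\supset\Omega_{8\rho}(x)$, and it is bounded there by $Cr^{2-d}e^{-c\sqrt k\,r}$, by \eqref{point}. So \eqref{locY} gives
\[
\norm v_{Y(\Omega_{2\rho}(x))}\le C\rho^{d/2-1}r^{2-d}e^{-c\sqrt k\,r}.
\]
Multiplying by the bound \eqref{both} for $u$ cancels the power of $\rho$, and estimates the part of the integral near $x$. Exchanging $(u,x,L)$ and $(v,y,L_0)$ estimates the part near $y$. This proves \eqref{shell}.

Since $0<\lambda<d-2$, we conclude from \eqref{Ibound} and \eqref{shell} that
\[
\abs I\le C(1+kr^2)e^{-c\sqrt k\,r}r^{2-d+\lambda}\Big(\sum_{j\le0}2^{j\lambda}+\sum_{j>0}2^{j(\lambda+2-d)}\Big)\le Cr^{2-d+\lambda}e^{-c\sqrt k\,r}.
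\]
In the last step the factor $1+kr^2$ was absorbed by decreasing $c$. Letting $\epsilon\to0$ and then $\sigma\to0$, we obtain \eqref{est0} from Theorem \ref{exist}.

\medskip
\noindent\emph{Proof of \eqref{est1} and \eqref{est2}.} Let $0<r<d_y/2$. For $\xi\in B_1=B_1(0)$, the point $z=x+r\xi/2$ lies in $\Omega$ and satisfies $r/2\le\abs{z-y}\le3r/2$. Put
\[
a(\xi)=\gamma(z),\qquad V(\xi)=N_0(z,y),\qquad U(\xi)=N(z,y)-N_0(z,y),\qquad\kappa=kr^2/4.
\]
Then, weakly in $B_1$,
\[
\gamma_0\Delta V=i\kappa V,\qquad\nabla\cdot(a\nabla U)=i\kappa U-\nabla\cdot\big((a-\gamma_0)\nabla V\big).
\]
With $M=r^{2-d}e^{-c\sqrt k\,r}$ for a suitable $c$, the bounds \eqref{Nbound} and \eqref{est0} and the H\"older continuity of $\gamma$ give
\[
\abs V_{0;B_1}\le CM,\qquad\abs U_{0;B_1}\le Cr^\lambda M,\qquad\abs{a-\gamma_0}_{0,\lambda;B_1}\le Cr^\lambda.
\]
Applying \eqref{S1} to $V$ and then to $U$, we get
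\[
\abs V_{1,\lambda;B_{4/5}}\le C(1+\kappa)M,\qquad\abs U_{1,\lambda;B_{3/5}}\le C(1+\kappa)r^\lambda M.
\]

Suppose that $\gamma\in\Ccal^{1,\lambda}(\overline\Omega)$. Then $[\gamma]_{0,\lambda;\Omega}\le C(\Omega,\lambda)\abs\gamma_{1,\lambda;\Omega}$ because $\Omega$ is Lipschitz, and $\abs{a-\gamma_0}_{1,\lambda;B_1}\le Cr^\lambda$ because $r\le\diam\Omega$. Applying \eqref{S2} to $V$ and then to $U$, we get
\[
\abs V_{2,\lambda;B_{3/5}}\le C(1+\kappa)^2M,\qquad\abs U_{2,\lambda;B_{2/5}}\le C(1+\kappa)^2r^\lambda M.
\]
Finally, $\nabla_x^j(N-N_0)(x,y)=(2/r)^j\nabla^jU(0)$, and the powers of $1+\kappa$ are absorbed by decreasing $c$. This gives \eqref{est1} and \eqref{est2} and completes the proof. \qed

\section{Applications to quantitative photo-acoustic imaging}

Let $d=3$. In the diffusion approximation, light of modulation frequency $\omega$ and speed $c_0$ in a medium with scattering coefficient $\mu_s$ is governed by the operator
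\[
P=\frac{i\omega}{c_0}-\frac13\nabla\cdot\frac1{\mu_s}\nabla.
\]
Fix $y\in\Omega$ and put $\bar\mu_s=\mu_s(y)$, $\gamma=\bar\mu_s/\mu_s$, and $k=3\bar\mu_s\omega/c_0$. Then $P=-(3\bar\mu_s)^{-1}L$. The Neumann functions of $P$ and of its frozen version are therefore $\Ncal=3\bar\mu_sN$ and $\Ncal_0=3\bar\mu_sN_0$. If $\gamma\in\Ccal^{1,\lambda}(\overline\Omega)$, $\nu\le\gamma\le\nu^{-1}$, and $k\ge k_0$, then Theorem \ref{main} gives
\[
\abs{\nabla_x^j(\Ncal-\Ncal_0)(x,y)}\le C\bar\mu_s\abs{x-y}^{-1-j+\lambda},\qquad j=0,1,2,\quad0<\abs{x-y}<d_y/2.
\]
These are the kernel bounds that enter the small-absorber expansion in \cite[Section 3]{AKK}. The additional term $\bar\mu_s^2\abs{x-y}^{-1+\lambda}$ that appears there for $j=2$ is not needed, and neither is an upper bound on $\omega$.

\end{document}
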